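# Arbitrary fixed point indices without recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Corbato proved that every sequence satisfying Dold's congruences is the index sequence of a continuous map of $\mathbb R^d$, $d\ge2$, whose only periodic point is the origin. We show that one can require every forward orbit to converge to the origin or to infinity. Our maps are Lipschitz, and $C^\infty$ off the origin. For $d\ge3$ they are bi-Lipschitz homeomorphisms of either orientation. We also show that every Dold sequence occurs at a fixed point whose local nonwandering set is trivial, and that such a realization can be Lipschitz if and only if the sequence grows at most exponentially. If the local chain recurrent set is trivial, only countably many sequences occur.

## 1. Introduction

Let $0$ be an isolated fixed point of every iterate of a continuous map $f$ of $\mathbb R^d$. By Dold's theorem [D], the *index sequence* $I_n=i(f^n,0)$ has the form
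$$I_n=\sum_{k\mid n}k\,a_k,\qquad a_k\in\mathbb Z. \tag{1}$$
Sequences of this form are called *Dold sequences*.

### Previous results

Several hypotheses restrict the index sequence further. It is bounded for $C^1$ maps (Shub–Sullivan [SS]) and for planar homeomorphisms [Br, Bo].

Call $0$ *locally maximal* if some neighbourhood of it contains no bi-infinite orbit other than the constant one at $0$. For a locally maximal fixed point of a planar continuous map, other than a source, the sequence is periodic and at most $1$ [HR]. For a locally maximal fixed point of a homeomorphism of $\mathbb R^3$ it is periodic [LRS], with additional sign restrictions if orientation is reversed [HLR].

In the other direction, Babenko–Bogatyi [BB] and Graff–Nowak-Przygodzki [GN] realized all Dold sequences at fixed points accumulated by periodic points. The strongest later results realize every Dold sequence by:

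* a continuous map of $\mathbb R^d$, $d\ge2$, with $\operatorname{Per}(f)=\{0\}$ (Hernández-Corbato [H]);
* an orientation-preserving homeomorphism of $\mathbb R^d$, $d\ge3$, with $\operatorname{Per}(f)=\{0\}$ and $0$ Lyapunov stable (Ruiz del Portal–Salazar [RS2], following [RS1]);
* an orientation-reversing homeomorphism of $\mathbb R^d$, $d\ge3$, with no exclusion of other periodic points (Graff–Topór [GT]).

For unbounded sequences, the examples in [H, RS1, RS2] have aperiodic compact minimal sets in every neighbourhood of $0$. In [H] they come from the Thue–Morse sequence, and in [RS1] from an irrational rotation. The introduction of [H] raises the question of how far local maximality can be weakened before its index restrictions disappear.

### New results

Orbits are forward orbits unless stated otherwise. A map is *homogeneous* if $f(tv)=tf(v)$ for all $t\ge0$.

**Theorem A.** *Let $d\ge2$ and let $I$ be a Dold sequence. There is a homogeneous map $f:\mathbb R^d\to\mathbb R^d$ such that:*

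1. *$i(f^n,0)=I_n$ for all $n\ge1$;*
2. *for every $v\in\mathbb R^d$, either $f^n(v)\to0$ or $|f^n(v)|\to\infty$;*
3. *$f$ is globally Lipschitz, and $C^\infty$ on $\mathbb R^d\setminus\{0\}$.*

*If $d\ge3$, then $f$ can moreover be taken to be a bi-Lipschitz homeomorphism that is a $C^\infty$ diffeomorphism off $0$ and preserves or reverses orientation, as prescribed.*

In particular, $0$ is the only recurrent point, and the Dirac mass at $0$ is the only invariant probability measure. Properties 2 and 3 each strengthen the theorem of [H] in every dimension. For orientation-reversing homeomorphisms of $\mathbb R^3$, even realization with $\operatorname{Per}(f)=\{0\}$ is, to my knowledge, new.

By the results quoted above, $f$ cannot in general be $C^1$ at $0$, nor a homeomorphism when $d=2$. Lyapunov stability cannot be added either: with property 2 it would make $0$ asymptotically stable, which forces $I_n\equiv1$.

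The second theorem addresses the question from [H]. Let $N$ be a compact neighbourhood of $0$.

* An *orbit segment in $N$* is a sequence $v_0,\dots,v_n\in N$, $n\ge1$, with $v_{j+1}=f(v_j)$.
* $\Omega(f,N)$ is the set of $v\in N$ such that every neighbourhood of $v$ contains both ends of some orbit segment in $N$.
* $CR(f,N)$ is the set of $v\in N$ such that, for every $\epsilon>0$, there is a closed $\epsilon$-chain in $N$ through $v$. This means $v=v_0,\dots,v_n=v$ in $N$, $n\ge1$, with $|f(v_j)-v_{j+1}|<\epsilon$.

The set $\Omega(f,N)$ contains all periodic and recurrent orbits lying in $N$, and it is contained in $CR(f,N)$. Local maximality is equivalent to $CR(f,N)=\{0\}$ for some $N$ (see §6).

**Theorem B.** *Let $d\ge2$.*

**(a)** *Every Dold sequence is the index sequence of a continuous homogeneous map $f$ of $\mathbb R^d$ such that $\Omega(f,N)=\{0\}$ for every compact neighbourhood $N$ of $0$. The nonwandering set of $f$ on all of $\mathbb R^d$ is contained in one closed ray, on which $f$ is a linear expansion.*

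**(b)** *If $|I_n|\le K^n$ for some $K$ and all $n$, the map in (a) can be taken Lipschitz. Conversely, let $f$ be any map fixing $0$ that is Lipschitz on a compact neighbourhood $N$ of $0$ and has $\Omega(f,N)=\{0\}$. Then $|i(f^n,0)|\le K^n$ for some $K$ and all $n$.*

**(c)** *Only countably many sequences are index sequences of continuous maps with $CR(f,N)=\{0\}$ for some $N$.*

Thus, in the local hierarchy *periodic $\subset$ recurrent $\subset$ nonwandering $\subset$ chain recurrent*, isolation restricts the indices of continuous maps only at the last step. Part (b) shows that Theorems A and B(a) cannot be merged into one statement. The maps in Theorem B are not injective, and I do not claim that their global nonwandering set is $\{0\}$.

As in [H, RS1], the indices are produced by periodic rays along which points move outwards. The new feature is that these rays accumulate only on rays that carry no recurrence.

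## 2. The index of a homogeneous map

A continuous homogeneous map $f$ acts on rays by $\hat f(\theta)=f(\theta)/|f(\theta)|$, defined for $\theta\in S^{d-1}$ with $f(\theta)\neq0$. Put
$$E_n=\{\theta\in S^{d-1}: f^n(\theta)=\tau\theta\text{ for some }\tau>1\}.$$
The following is a standard type of degree computation.

**Lemma 1.** *Suppose that $\operatorname{Fix}(f^n)=\{0\}$ and $E_n$ is finite. Suppose that $\hat f^n$ is $C^1$ near each $\theta\in E_n$, with $\det(\mathrm{Id}-D\hat f^n(\theta))\ne0$. Then*
$$i(f^n,0)=1-\sum_{\theta\in E_n}\operatorname{sgn}\det\big(\mathrm{Id}-D\hat f^n(\theta)\big).$$

*Proof.* The map $F=f^n/\max(1,|f^n|)$ is bounded, so its total fixed point index is $1$. Its fixed point set is $\{0\}\cup E_n$. Near $0$ it equals $f^n$. Near $\theta\in E_n$ it equals $v\mapsto\hat f^n(v/|v|)$, whose derivative at $\theta$ is $D\hat f^n(\theta)\oplus0$. Additivity of the index gives the formula. ∎

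We call the summand the *sign* of the ray $\theta$.

A homogeneous map that is $C^1$ off $0$ has bounded derivative there, so it is Lipschitz. The Lipschitz assertions in Theorem A therefore follow from the smoothness assertions.

## 3. Theorem A in the plane

Write $[x;t]=(x,xt)$ for the point with abscissa $x\geq 0$ and slope $t$. Given a continuous compactly supported $\gamma:\mathbb R\to\mathbb R^2$, define
$$f(x,y)=x\,\gamma(y/x)\quad(x>0),\qquad f(x,y)=0\quad(x\le0). \tag{2}$$
This map is continuous and homogeneous. It is Lipschitz if $\gamma$ is, and it is $C^\infty$ off $0$ if $\gamma$ is $C^\infty$. If $\gamma(t)=\rho\cdot(1,t')$, then $f[x;t]=[\rho x;t']$.

Fix $\lambda\ge2$ and a smooth $\chi:\mathbb R\to[0,1]$ supported in $(-2,2)$, with $\chi=1$ on $[-1,1]$. Put
$$\gamma_0(t)=\lambda\chi(t)\,(1,4t),\qquad J=[2,4].$$
Here and in §5, $\gamma$ will be the sum of $\gamma_0$ and a function supported in $J$. Hence
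$$f^j[x;4^{-j}t]=[\lambda^jx;t]\qquad(t\in J,\ j\ge0). \tag{3}$$
Also, the ray of slope $0$ belongs to every $E_n$, with sign $\operatorname{sgn}(1-4^n)=-1$.

**Construction.** Take $\lambda=2$. With $a_k$ as in (1), set $b_1=2-a_1$ and $b_k=-a_k$ for $k\ge2$.

Choose disjoint closed intervals $J_k\subset J$ of length $k^{-2}$. By rescaling one fixed bump function, choose smooth $\beta_k:\mathbb R\to[0,1]$ supported in the interior of $J_k$ and equal to $1$ on its middle third, with $\|\beta_k\|_{C^r}\le C_rk^{2r}$.

Choose a set $Z_k$ of $2|b_k|+1$ points in that middle third, and let $V_k(t)=-\prod_{c\in Z_k}(t-c)$. The signs of $V_k'$ alternate along $Z_k$. So we can *mark* exactly $|b_k|$ points $c\in Z_k$, each satisfying $\operatorname{sgn}(-V_k'(c))=\operatorname{sgn}b_k$. Let $w_k$ be a polynomial equal to $1$ at the marked points and to $-1$ at the other points of $Z_k$.

Choose $\delta_k>0$ so small that $\delta_kV_k$ and $\delta_kw_k$ have $C^k(J_k)$-norm at most $1/2$. On $J_k$ put
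$$g_k(t)=t+\delta_kV_k(t),\qquad \rho_k=\beta_k\,(1+\delta_kw_k),\qquad \gamma_k=2^{1-k}\rho_k\cdot(1,\,4^{1-k}g_k),$$
and extend $\gamma_k$ by zero. For $k\ge r$ we have $\|\gamma_k\|_{C^r}\le C_r'2^{-k}k^{2r}$. Thus $\gamma=\gamma_0+\sum_{k\ge1}\gamma_k$ is $C^\infty$, and the map $f$ defined by (2) has property 3.

**Orbits.** The map $g_k$ is increasing and moves both endpoints of $J_k$ inwards. It therefore maps $J_k$ into itself, and each of its orbits converges to a point of $Z_k$. By (3),
$$f^k[x;t]=[\rho_k(t)x;\ g_k(t)]\qquad(t\in J_k). \tag{4}$$

Consider an orbit that never hits $0$. It stays in $\{x>0\}$, and its slopes lie in $(-2,2)\cup\bigcup_k J_k$. If its slope is $0$, it tends to infinity. Otherwise the slope is multiplied by $4$ until it enters some $J_k$, and from then on (4) applies.

The slopes at successive returns to $J_k$ converge to some $c\in Z_k$. The multipliers in (4) converge to $1+\delta_k$ if $c$ is marked, and to $1-\delta_k$ otherwise. So the returns tend to infinity or to $0$, respectively. By (3), the intermediate iterates do the same. This proves property 2.

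**Indices.** It follows that $E_n$ consists of the ray of slope $0$ and the rays of slopes $4^{-j}c$, where $k\mid n$, $c\in Z_k$ is marked and $0\le j<k$. At such a ray the derivative of $\hat f^n$ is $g_k'(c)^{n/k}$. Since $g_k'(c)>0$, its sign in Lemma 1 is $\operatorname{sgn}(1-g_k'(c))=\operatorname{sgn}b_k$. Therefore
$$i(f^n,0)=2-\sum_{k\mid n}kb_k=I_n.\qquad∎$$

## 4. Theorem A for homeomorphisms

Let $m=d-1\ge2$, and let $\varepsilon=\pm1$ be the prescribed orientation. Write $\xi=(x,y,u)\in\mathbb R\times\mathbb R\times\mathbb R^{m-2}$; the coordinate $u$ is absent if $d=3$. Put
$$A(x,y,u)=(4x,\ \varepsilon y/4,\ u/4),\qquad R(x,y,u)=(x,\varepsilon y,u).$$

We first construct the dynamics on the space of rays. It uses an interval of homoclinic tangencies to create arbitrarily many periodic orbits, a mechanism known from [GST, K].

### 4.1. A diffeomorphism and a cocycle

For a map $h$ and a function $\phi$, write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ h^j$.

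**Proposition 2.** *Let $\Pi$ be either the set of odd or the set of even positive integers, and let $(b_k)_{k\in\Pi}$ be integers. There are a $C^\infty$ diffeomorphism $h$ of $\mathbb R^m$, a $C^\infty$ function $\phi:\mathbb R^m\to\mathbb R$, and a family of "marked" periodic orbits in $\mathbb R^m\setminus\{0\}$, with the following properties.*

**(i)** *Near $0$, $h=A$ and $\phi=0$. Outside a ball, $h=R$ and $\phi=-1$.*

**(ii)** *The marked orbits have least periods in $\Pi$, and exactly $|b_k|$ of them have least period $k$. The sum of $\phi$ over each is positive. At a marked point of least period $k$, $\operatorname{sgn}\det(\mathrm{Id}-Dh^n)=\operatorname{sgn}b_k$ whenever $k\mid n$.*

**(iii)** *Every $\xi$ satisfies one of the following:*

* *its orbit converges to a marked orbit, and $S_n\phi(\xi)\to+\infty$;*
* *$S_n\phi(\xi)\to-\infty$;*
* *$h^n(\xi)\to0$.*

*Proof.* The sign $\kappa=\varepsilon^{k-1}$ is the same for all $k\in\Pi$. Put $\mu=\varepsilon\kappa/2$.

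**Step 1: two functions of one variable.** Any smooth function $v$ on $(0,\infty)$ can be multiplied by a positive smooth function so that the product, extended by zero, is $C^\infty$ on $\mathbb R$ with $C^1$-norm at most $1/2$. Indeed, take a locally finite smooth partition of unity $(\psi_j)_{j\ge1}$ on $(0,\infty)$ with compact supports. Then form $\sum_j\delta_j\psi_jv$, where $\delta_j>0$ and $\delta_j\|\psi_jv\|_{C^j}\le2^{-j-1}$.

For $k\in\Pi$ let
$$P_k=[4^{1-k-1/16},\ 4^{1-k+1/16}].$$
Let $Z$ consist of the endpoints of all the $P_k$, together with $2|b_k|$ interior points of each $P_k$. This set is closed and discrete in $(0,\infty)$, and it accumulates at $0$.

By the preceding remark there is a smooth $V:\mathbb R\to\mathbb R$, vanishing on $(-\infty,0]$ and with $|V'|\le1/2$, whose positive zeros are simple and form the set $Z$. Then $G=\mathrm{id}+V$ is an increasing diffeomorphism of $\mathbb R$ preserving $(0,\infty)$ and every $P_k$. Each $G$-orbit in $(0,\infty)$ is monotone and bounded below by a point of $Z$. So each bounded $G$-orbit in $(0,\infty)$ converges to a point of $Z$.

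The signs of $V'$ alternate along $Z$. Mark the $|b_k|$ points $c\in Z\cap\operatorname{int}P_k$ with $\operatorname{sgn}(1-G'(c))=\operatorname{sgn}b_k$. Using the remark again, choose a smooth $w:\mathbb R\to[-\frac12,\frac12]$ that is positive at marked points, negative at all other points of $Z$, and nonpositive outside $\bigcup_k P_k$.

**Step 2: the diffeomorphism.** Let $D$ be the closed unit ball of $\mathbb R^{m-2}$, and put
$$Q=[-\tfrac12,\tfrac12]\times[-2,2]\times D,\qquad B=[2^{-1/2},2^{1/2}]\times[-2,2]\times D.$$
On $\{x>0\}$ we also use the coordinates $(p,s,u)$, where
$$p=\kappa xy,\qquad s=\log_4x.$$
Thus $|s|\le1/4$ on $B$. Define
$$T(x,y,u)=\big(G(p)\,x^{\mu},\ x^{-\mu},\ u/4\big).$$
This is a diffeomorphism from $\{x>0\}$ onto $\{y>0\}$. Its Jacobian determinant is $4^{2-m}\kappa\mu\,G'(p)$, which has sign $\varepsilon$.

The convex sets $Q$ and $B$ are disjoint. So are their images $A(Q)\subset\{|y|\le\frac12\}$ and $T(B)\subset\{y\ge2^{-1/4}\}$. Enlarge $Q$ and $B$ slightly to smooth closed balls $\tilde Q$ and $\tilde B\subset\{x>0\}$ with the same disjointness properties.

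We use the disc theorem [Hi, Ch. 8, Theorem 3.1]: two orientation-preserving smooth embeddings of a closed $m$-ball into a connected oriented $m$-manifold without boundary differ by a compactly supported diffeomorphism. It gives a compactly supported diffeomorphism $h_1$ of $\mathbb R^m$ equal to $RA$ on $\tilde Q$. Applied in the connected manifold $\mathbb R^m\setminus h_1(\tilde Q)$, it gives a diffeomorphism $h_2$, compactly supported there, with $h_2h_1=RT$ on $\tilde B$. Set $h=Rh_2h_1$. Then
$$h=A\ \text{ on }Q,\qquad h=T\ \text{ on }B,\qquad h=R\ \text{ outside a ball}.$$
Nothing else about $h$ will be used.

**Step 3: return maps.** If $\xi\in B$ and $h(\xi),\dots,h^n(\xi)\in Q$, where $n\ge0$, then
$$h^{n+1}(\xi)=A^nT\xi=\big(4^nG(p)x^\mu,\ \varepsilon^n4^{-n}x^{-\mu},\ 4^{-n-1}u\big). \tag{5}$$
If this point lies in $B$, its $p$-coordinate is $\kappa\varepsilon^nG(p)$.

For $k\in\Pi$ let $B_k=\{\xi\in B:p\in P_k\}$. For $\xi\in B_k$,
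$$\big|\log_4\big(4^{k-1}G(p)x^\mu\big)\big|\le\tfrac1{16}+\tfrac18=\tfrac3{16}.$$
By (5) and induction, $h(\xi),\dots,h^{k-1}(\xi)\in Q$ and $h^k(\xi)\in B_k$. All these points lie in the compact set
$$\Gamma=\big\{x\in[0,4^{-13/16}]\cup[4^{-3/16},4^{3/16}],\ \ |y|\le2^{1/4},\ \ |u|\le\tfrac14\big\}.$$
This set is independent of $k$, contains $0$, and lies in the interior of $Q\cup B$.

The return map $h^k:B_k\to B_k$ is
$$(p,s,u)\longmapsto\big(G(p),\ \ \mu s+\log_4G(p)+k-1,\ \ 4^{-k}u\big). \tag{6}$$
Since $|\mu|=1/2$, it has exactly one fixed point $\xi_c$ with $p=c$ for each $c\in Z\cap P_k$, and each of its orbits converges to one of these points. The point $\xi_c$ has least period $k$ under $h$. Mark its orbit when $c$ is marked.

At a marked $\xi_c$ the derivative of (6) is triangular, with diagonal entries $G'(c)>0$, $\mu$, and $4^{-k}$ (repeated $m-2$ times). Hence, for $k\mid n$,
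$$\operatorname{sgn}\det(\mathrm{Id}-Dh^n(\xi_c))=\operatorname{sgn}(1-G'(c))=\operatorname{sgn}b_k.$$
The derivatives at the other points of the orbit are conjugate to this one.

**Step 4: the cocycle.** Choose a smooth $\psi:\mathbb R^m\to[0,1]$ supported in the interior of $Q\cup B$ and equal to $1$ near $\Gamma$. Put
$$\phi=\psi-1\ \text{ off }B,\qquad \phi=\psi-1+\psi\,w(p)\ \text{ on }B.$$
Then $\phi$ is smooth, vanishes near $0$, and equals $-1$ outside $Q\cup B$. Its sum over the orbit of $\xi_c$ is $w(c)$. This proves (i) and (ii). Note also that $\phi\le w(p)$ on $B$, and that $\phi\le0$ outside $\bigcup_k B_k$.

**Step 5: proof of (iii).** If the orbit of $\xi$ meets some $B_k$, it converges to the orbit of some $\xi_c$, and $S_n\phi(\xi)/n\to w(c)/k$. This limit is positive if $c$ is marked and negative otherwise.

Now suppose the orbit meets no $B_k$, so that $\phi\le0$ along it. If it lies outside $Q\cup B$ infinitely often, then $S_n\phi(\xi)\to-\infty$. If it eventually stays in $Q$, its tail is a bounded orbit of $A$, which converges to $0$.

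In the remaining case, the orbit eventually stays in $Q\cup B$ and visits $B$ infinitely often. Let $p_0,p_1,\dots$ be the $p$-coordinates of its successive visits from then on.

Each next visit has positive first coordinate, so (5) gives $G(p_j)>0$. Hence $p_j>0$ for all $j$. Since $p_{j+1}=\pm G(p_j)$, it follows that $p_{j+1}=G(p_j)$. The bounded sequence $(p_j)$ therefore converges to some $c\in Z$.

No $p_j$ lies in $\bigcup_k P_k$, so $c$ is an endpoint of some $P_k$. Thus $c$ is unmarked and $w(c)<0$. At all late visits to $B$ we have $\phi\le w(c)/2$, and so $S_n\phi(\xi)\to-\infty$. ∎

### 4.2. The homeomorphism

Set $b_1=3-a_1$ and $b_k=-a_k$ for $k\ge2$. Apply Proposition 2 to the odd $k$ to obtain $(h_+,\phi_+)$, and to the even $k$ to obtain $(h_-,\phi_-)$.

Write points of $\mathbb R^d$ as $(X,z)\in\mathbb R^m\times\mathbb R$. Let $H_\pm=\{X\ne0,\ \pm z>0\}$. The maps
$$\Phi_\pm:(\mathbb R^m\setminus\{0\})\times(0,\infty)\to H_\pm,\qquad\Phi_\pm(\xi,t)=t\,(\xi,\pm|\xi|^2),$$
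are diffeomorphisms, with inverses given by $\xi=|z|X/|X|^2$ and $t=|X|^2/|z|$. Thus $\xi$ parametrizes the rays in $H_\pm$, and $|\xi|=|z|/|X|$.

Define a homogeneous diffeomorphism of each $H_\pm$ by
$$f\big(\Phi_\pm(\xi,t)\big)=\Phi_\pm\big(h_\pm(\xi),\ t\,e^{\phi_\pm(\xi)}\big).$$
By (i), for both signs,
$$f(X,z)=\Big(AX,\ z\,\frac{|AX|^2}{|X|^2}\Big)\qquad\text{when }|z|/|X|\text{ is small}, \tag{7}$$
$$f(X,z)=e^{-1}(RX,\ z)\qquad\text{when }|z|/|X|\text{ is large}. \tag{8}$$
Use (7) to define $f$ on the punctured hyperplane $z=0$, and (8) to define it on the axis $X=0$.

The resulting map sends each of $H_+$, $H_-$, the hyperplane and the axis bijectively onto itself. It is a local diffeomorphism at every nonzero point, because (7) and (8) are. So $f$ is a homogeneous $C^\infty$ diffeomorphism of $\mathbb R^d\setminus\{0\}$, and hence a bi-Lipschitz homeomorphism of $\mathbb R^d$. By (8), its orientation is $\varepsilon$.

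**Orbits.** On the axis every orbit tends to $0$. On the hyperplane $f=A$, and every orbit tends to $0$ or to infinity.

For $v=\Phi_\pm(\xi,t)$, put $\xi_n=h_\pm^n(\xi)$. Then
$$|f^n(v)|=t\,e^{S_n\phi_\pm(\xi)}\,|\xi_n|\sqrt{1+|\xi_n|^2}.$$
The sequence $(\xi_n)$ is bounded, since $h_\pm$ preserves all large balls centred at $0$. In the first case of (iii), $|f^n(v)|\to\infty$. In the second, $f^n(v)\to0$. In the third, $S_n\phi_\pm(\xi)$ is eventually constant by (i), so again $f^n(v)\to0$. This proves property 2.

**Indices.** By (ii) and (iii), the rays of $E_n$ in $H_\pm$ correspond exactly to the marked points whose period divides $n$. Their signs add up to $\sum_{k\mid n}kb_k$.

The axis contains no ray of $E_n$. The hyperplane contains exactly two, the halves of the $x$-axis. At either of them, use the chart $(y,u,z)/|x|$. By (7), the derivative of $\hat f$ there is diagonal, with entries $\varepsilon/16$, then $1/16$ ($m-2$ times), then $4$. So both rays have sign $-1$ for every $n$. Lemma 1 gives
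$$i(f^n,0)=3-\sum_{k\mid n}kb_k=I_n.$$
This completes the proof of Theorem A. ∎

## 5. Trivial local nonwandering set

We prove Theorem B(a) and the first assertion of B(b). It suffices to treat $d=2$. For larger $d$, the map $(v,u)\mapsto(f(v),0)$ has the same indices and all the other stated properties.

**Construction.** We use the generating sequence of a Dold sequence (see [BGW, §2]). Define $C(z)=\sum_{k\ge1}c_kz^k$ by the identity of formal power series
$$1-C(z)=\exp\Big(-\sum_{n\ge1}\frac{I_n-2}{n}z^n\Big)=(1-z)^{-2}\prod_{k\ge1}(1-z^k)^{a_k}. \tag{9}$$
The last expression shows that the $c_k$ are integers. Logarithmic differentiation gives
$$\frac{zC'(z)}{1-C(z)}=\sum_{n\ge1}(I_n-2)z^n. \tag{10}$$

Keep $\lambda\geq 2$, $\gamma_0$ and $J=[2,4]$ from §3. Put $J'=[\frac52,\frac72]$ and $J''=(\frac94,\frac{15}4)$. Fix a Lipschitz function $\beta:J\to[0,1]$ equal to $1$ on $J''$ and to $0$ at the endpoints of $J$.

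For each $k$ take $|c_k|$ letters $\alpha$, and set $k_\alpha=k$ and $e_\alpha=\operatorname{sgn}c_k$. Choose pairwise disjoint nondegenerate closed intervals $J_\alpha\subset J'$. Let $g_\alpha:J_\alpha\to J$ be the affine bijection whose derivative has sign $e_\alpha$. Note that $|g_\alpha'|\ge2$. Put
$$\gamma_\alpha(t)=\lambda^{2-k_\alpha}\,\beta(g_\alpha(t))\,\big(1,\ 4^{1-k_\alpha}g_\alpha(t)\big)\qquad(t\in J_\alpha),$$
and extend by zero.

Only finitely many letters have a given $k_\alpha$, and $\|\gamma_\alpha\|_\infty\to0$ as $k_\alpha\to\infty$. The supports are disjoint, so $\gamma=\gamma_0+\sum_\alpha\gamma_\alpha$ is continuous. Define $f$ by (2).

Along an orbit segment avoiding $0$, every step is of one of two kinds. An *ordinary step* starts at a slope in $(-2,2)$ and multiplies the slope by $4$. A *jump* starts at a slope in some $J_\alpha$.

**The nonwandering set.** For $S\subset J$ write $S_*=\bigcup_{j\ge0}4^{-j}S$. The intervals $4^{-j}J$ are pairwise disjoint.

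Let $v\ne0$ be nonwandering for $f$ on $\mathbb R^2$. It lies in the closure of $f(\mathbb R^2)\subset\{|y|\le8x\}$, so $v=[x;t]$ with $x>0$. Suppose that $t\ne0$.

Let $W$ be a small neighbourhood of $v$, and let $v_0,\dots,v_n$ be an orbit segment with both ends in $W$. It contains a jump, since otherwise its final slope would be $4^n$ times its initial slope. So the slope of $v_0$ lies in $J'_*$. This set is closed in $\mathbb R\setminus\{0\}$ and $W$ is arbitrarily small, so $t\in J'_*$.

We may therefore assume that all slopes in $W$ lie in the open set $J''_*$. Then the slope of every $v_i$ lies in $J''_*$. Indeed, it equals $4^{-l}$, for some $l\ge0$, times either the slope at the next jump or the slope of $v_n$.

On the points with positive abscissa and slope in $J''_*$, define the positive continuous function
$$\ell[x;\sigma]=\lambda^jx\qquad(\sigma\in4^{-j}J'').$$
An ordinary step of our segment starts at a slope in $(0,1)$, where $\chi=1$, so it preserves $\ell$. A jump from $\sigma\in J_\alpha$ lands at a slope in $J''_*$. Hence $g_\alpha(\sigma)\in J''$ and $\beta(g_\alpha(\sigma))=1$, so the jump multiplies $\ell$ by $\lambda^{k_\alpha-1}\lambda^{2-k_\alpha}=\lambda$.

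Thus $\ell(v_n)\ge\lambda\,\ell(v_0)$, which is impossible when $W$ is small. So the nonwandering set lies in the ray $\{y=0,\ x\ge0\}$, on which $f(v)=\lambda v$.

Now let $N$ be a compact neighbourhood of $0$, and let $v\ne0$ lie on this ray. Choose $l\geq1$ with $f^l(v)\notin N$. A small neighbourhood $W$ of $v$ satisfies $f^l(W)\cap N=\emptyset$, and $f^j(W)\cap W=\emptyset$ for $1\le j<l$. So $v\notin\Omega(f,N)$. This proves that $\Omega(f,N)=\{0\}$.

**Indices.** Consider a ray of slope $t\ne0$ fixed by $\hat f^n$. Let $\alpha_1,\dots,\alpha_r$, with $r\ge1$, be the letters of the jumps in its first $n$ steps. Let $\tau$ be the slope at the first jump. After a jump from $\sigma\in J_\alpha$, the next slope in $J$ is $g_\alpha(\sigma)$, and it occurs $k_\alpha$ steps after $\sigma$. Therefore
$$k_{\alpha_1}+\dots+k_{\alpha_r}=n,\qquad \tau=g_{\alpha_1}^{-1}\circ\dots\circ g_{\alpha_r}^{-1}(\tau),\qquad t=4^{-j}\tau\ \text{ with }0\le j<k_{\alpha_r}.$$
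Conversely, the composition above is a contraction of $J$, so each such word and each such $j$ give exactly one fixed ray.

All slopes at the jumps of this ray lie in $J'$, near which $\beta=1$. So $f^n$ multiplies the ray by $\lambda^r>1$, and the ray belongs to $E_n$. Near it, $\hat f^n$ is affine in the slope, with derivative $\prod_i g'_{\alpha_i}$ of modulus greater than $1$. Its sign is therefore $-\prod_ie_{\alpha_i}$.

Including the ray of slope $0$, Lemma 1 gives
$$i(f^n,0)=2+\sum_{r\ge1}\ \sum_{k_1+\dots+k_r=n}k_r\,c_{k_1}\cdots c_{k_r}.$$
The double sum is the coefficient of $z^n$ in $zC'/(1-C)$. By (10), $i(f^n,0)=I_n$. This proves (a).

**Lipschitz realization.** Suppose that $|I_n|\le K^n$. Then the series (9) has positive radius of convergence, so $|c_k|\le M^k$ for some $M\ge1$.

Choose $J_\alpha$ of length $(4M)^{-k_\alpha}$. The total length is at most $1/3$, so these intervals fit disjointly in $J'$. Take $\lambda=4M$. The Lipschitz constant of $\gamma_\alpha$ is at most a fixed multiple of $\lambda^{2-k_\alpha}(4M)^{k_\alpha}=\lambda^2$. Since the supports are disjoint, $\gamma$ is Lipschitz, and so is $f$. ∎

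## 6. The restrictions

### The converse in Theorem B(b)

Let $f$ be $L$-Lipschitz on $N$, with $L\ge1$, and let $\Omega(f,N)=\{0\}$. Choose $r>0$ with $\{|v|\le2r\}\subset N$.

There is $\delta\in(0,r)$ such that every orbit segment $v_0,\dots,v_n$ in $N$ with $|v_0|=r$ satisfies
$$|v_n-v_0|\ge\delta. \tag{11}$$
Otherwise, by compactness, the sphere $|v|=r$ would meet $\Omega(f,N)$.

Fix $n$, and put
$$U=\{v:|f^j(v)|<r\text{ for }0\le j<n\},\qquad F=\mathrm{id}-f^n,\qquad\eta=\delta L^{-n}.$$
The set $U$ is open. The map $F$ is $2L^n$-Lipschitz on $\overline U$, and its only zero there is $0$. Hence $\deg(F,U,0)=i(f^n,0)$.

We claim that $|F|\ge\eta$ on $\partial U$. Let $v\in\partial U$, so that $|f^j(v)|=r$ for some $j<n$. If $|f^n(v)-v|<\eta$, then induction on $l$ gives
$$|f^{n+l}(v)-f^l(v)|<\delta L^{l-n}\le\delta\quad\text{and}\quad f^{n+l}(v)\in N\qquad(0\le l<n).$$
The segment $f^j(v),\dots,f^{n+j}(v)$ then contradicts (11). This proves the claim.

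Extend $F$ to $\mathbb R^d$ with the same Lipschitz constant, by Kirszbraun's theorem, and mollify. We obtain a smooth $2L^n$-Lipschitz map $\tilde F$ with $|\tilde F-F|<\eta/2$ on $\overline U$. Then $\deg(\tilde F,U,q)=i(f^n,0)$ for all $|q|<\eta/2$.

So almost every such $q$ has at least $|i(f^n,0)|$ preimages in $U$. With $\omega_d$ the volume of the unit ball, the area formula gives
$$|i(f^n,0)|\,\omega_d\,(\eta/2)^d\le\int_U|\det D\tilde F|\le(2L^n)^d\,\omega_d\,r^d.$$
Thus $|i(f^n,0)|\le(4r/\delta)^dL^{2dn}$ for all $n$. ∎

### Theorem B(c)

Suppose that $CR(f,N)=\{0\}$. Shrinking $N$, we may assume that it is a closed ball about $0$ of rational radius. By compactness there is $\epsilon>0$ such that no closed $\epsilon$-chain in $N$ meets $\partial N$.

Choose a polynomial map $g$ with rational coefficients and $|g-f|<\epsilon$ on $N$. Put $f_t=(1-t)f+tg$ for $0\le t\le1$. A periodic orbit of $f_t$ in $N$ is a closed $\epsilon$-chain for $f$, so it avoids $\partial N$.

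Fix $n$, and let $U_t=\{v:f_t^j(v)\in\operatorname{int}N\text{ for }0\le j<n\}$. The set of pairs $(v,t)$ with $v\in U_t$ is open, and its subset where $f_t^n(v)=v$ is compact. By homotopy invariance of the index,
$$i(f^n,0)=i(f^n,U_0)=i(g^n,U_1).$$
So the whole index sequence is determined by the pair $(N,g)$, and there are only countably many such pairs. ∎

### Chain recurrence and local maximality

Finally, we justify the equivalence stated in §1.

Suppose that $CR(f,N)=\{0\}$. The accumulation points, in either time direction, of a bi-infinite orbit in $N$ lie in $\Omega(f,N)=\{0\}$. The orbit therefore tends to $0$ in both directions. Its points are then chain recurrent in $N$, so they all equal $0$.

Conversely, let $v\in CR(f,N)$. Extend closed $\epsilon$-chains through $v$ periodically, and take a diagonal limit as $\epsilon\to0$. This gives a bi-infinite orbit in $N$ through $v$. If the constant orbit at $0$ is the only such orbit, then $v=0$.
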